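\documentclass[10pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ca}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Bi-exactness for Wreath-like Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chifan and Yang proved that a wreath-like product $G\in\mathcal{WR}(A,B\ca I)$ is bi-exact if $A$ and the stabilizers of $B\ca I$ are amenable and $B$ is bi-exact. We give a short proof of their theorem from two elementary lemmas. One length function on $G$ replaces the weights adapted to the extension cocycle, and one sum replaces the lifting, cut-off and diagonalization arguments.
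\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group, acting by left translation on the set $\Prob(G)\subset\ell^1(G)$ of probability measures. One calls $G$ \emph{bi-exact} \cite[Definition 15.1.2]{BO08} when it is exact and some map $\mu:G\to\Prob(G)$ satisfies
\begin{equation}\label{biexact}
\lim_{g\to\infty}\|\mu(kgh)-k\mu(g)\|_1=0\qquad\text{for all }k,h\in G.
\end{equation}
Limits at infinity are always taken along the complements of finite sets.

The notion is due to Ozawa, and hyperbolic groups are the basic examples. It forces the von Neumann algebra $L(G)$ to be solid \cite{Oza04}, and together with weak amenability it leads to uniqueness theorems for Cartan subalgebras \cite{CS13,PV12}.

Chifan, Ioana, Osin and Sun \cite{CIOS23} found the first W$^*$-superrigid groups with property (T) among the following extensions. Let $A,B$ be countable groups and let $B$ act on a countable set $I$. A group $G$ is a \emph{wreath-like product}, written $G\in\mathcal{WR}(A,B\ca I)$, if there is an exact sequence
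\begin{equation}\label{extension}
1\longrightarrow \bigoplus_{i\in I}A_i\longrightarrow G\overset{\eps}{\longrightarrow}B\longrightarrow 1
\end{equation}
in which each $A_i$ is a copy of $A$ and $gA_ig^{-1}=A_{\eps(g)i}$ for all $g\in G$, $i\in I$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{CY26}.

\begin{maintheorem}[Chifan--Yang]\label{main}
Suppose that $A$ is amenable, that $B$ is bi-exact, and that every point of $I$ has amenable stabilizer in $B$. Then every $G\in\mathcal{WR}(A,B\ca I)$ is bi-exact.
\end{maintheorem}

The case in which \eqref{extension} splits goes back to Brown and Ozawa \cite[Section 15.3]{BO08} and Deprez \cite[Theorem 4.7]{De19}; see \cite{Wa26} for a recent sharpening. Non-split extensions with a bounded cocycle were studied by means of support arrays in \cite[Section 5]{AMCOS25}. For the consequences of Theorem~\ref{main}, which include solidity of $L(G)$ and new McDuff superrigid groups, we refer to \cite{CY26}.

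The only earlier proof of the general case that we know is that of \cite{CY26}. For each pair of finite sets $K\subset G$ and $L\subset B$, it writes out the coordinate transformations produced by the cocycle, builds a weight adapted to them, and estimates the resulting measures by cases. These measures and the ones coming from $B$ are lifted to $G$ by a uniform Reiter lemma and joined by a cut-off function on $B$. A diagonal argument then removes the dependence on $K$. The bidual reformulation given there relies on the same weights.

Two observations make these steps unnecessary. First, each coordinate $x_i\in A_i$ of an element of the kernel is itself an element of $G$, so it can be weighted by \emph{its length in $G$}. This one weight serves for all $K$ and $L$, and the estimate it must satisfy is the triangle inequality (Lemma~\ref{weights}). Second, \emph{any} map $G\to\Prob(X)$, where $X$ has amenable stabilizers, gives rise to a map $G\to\ell^1(G)$ with bounded equivariance error, whose norm is large wherever the original map is nearly equivariant (Lemma~\ref{array}). Maps with bounded error can simply be added. We add the one coming from $I$ to the one coming from $B$, and normalize.

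Several ingredients are borrowed. Weighted measures on the support, and the comparison of their mass with the size of the support, come from \cite[Section 15.3]{BO08} and are also used in \cite{De19,CY26,Wa26}. Treating the kernel and the quotient separately is the scheme of \cite[Section 3]{Oza09}, \cite{De19} and \cite{CY26}. Maps with bounded error are an $\ell^1$ form of the arrays of \cite{CS13,CSU11}. Lemma~\ref{array} combines a variant of the rescaling in the proof of \cite[Proposition 2.7]{PV12} with the sliding sums of \cite[Exercise 15.1.1]{BO08} and \cite[Lemma 2.2]{CY26}; rescaled arrays are also combined by direct sums in \cite{Str26}. None of these results is assumed below. Besides the standard properties of amenable groups, we quote only that amenable groups are exact and that an extension of an exact group by an exact group is exact \cite{KW99}.

\section{Proof of the Main Result}

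We write $\|\cdot\|$ for the $\ell^1$-norm. By the triangle inequality, nonzero vectors $v,w$ satisfy
\begin{equation}\label{normalize}
\Bigl\|\frac{v}{\|v\|}-\frac{w}{\|w\|}\Bigr\|\le\frac{2\|v-w\|}{\|w\|}.
\end{equation}
On the countable group $G=\{a_1,a_2,\dots\}$ we fix an integer-valued length function $|\cdot|$ with finite balls, for instance the word length in which $a_n^{\pm1}$ costs $n$. Thus $|g^{-1}|=|g|$, $|gh|\le|g|+|h|$, and $|g|=0$ exactly when $g=e$.

Let $X$ be a $G$-set. We say that $\xi:G\to\Prob(X)$ is \emph{asymptotically equivariant along} a sequence $g_n\to\infty$ if $\|\xi(kg_nh)-k\xi(g_n)\|\to0$ for all $k,h\in G$. The first lemma applies to every countable group.

\begin{lemma}\label{array}
Let $X$ be a countable $G$-set with amenable stabilizers and let $\xi:G\to\Prob(X)$ be any map. There is a map $q:G\to\ell^1(G)_+$ such that
\begin{enumerate}
\item[(a)] $\|q(kgh)-kq(g)\|\le 3(|k|+|h|)+2$ for all $g,h,k\in G$;
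\item[(b)] $\|q(g_n)\|\to\infty$ whenever $\xi$ is asymptotically equivariant along $g_n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each orbit choose a point $o$, elements $t_z\in G$ with $t_zo=z$ for $z\in Go$, and probability measures $m_j$ on the stabilizer $G_o$ with $\|pm_j-m_j\|\to0$ for all $p\in G_o$. The formula $T_j\delta_z=t_zm_j$ defines linear contractions $T_j:\ell^1(X)\to\ell^1(G)$ that carry probability measures to probability measures. Since $t_{kz}^{-1}kt_z\in G_o$, the operators $T_jk-kT_j$ tend to $0$ on each $\delta_z$, hence on each vector of $\ell^1(X)$. Balls are finite, so after passing to a subsequence we have
\begin{equation}\label{reiter}
\|T_jk\xi(g)-kT_j\xi(g)\|\le 1/j\qquad\text{whenever }|k|,|g|\le j.
\end{equation}

Put $S_r(g)=\{k^{-1}\xi(kgh):|k|+|h|\le r\}$. Let $u(g)$ be the largest integer $r$ with $0\le r\le|g|$ and $r\cdot\diam S_r(g)\le1$, and define
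\begin{equation*}
q(g)=\sum_{|g|<j\le|g|+u(g)}T_j\xi(g).
\end{equation*}
Then $\|q(g)\|=u(g)$. Along a sequence as in (b), $\diam S_r(g_n)\to0$ for each fixed $r$. Hence $u(g_n)\to\infty$, which proves (b).

For (a), let $g'=kgh$ and $c=|k|+|h|$. We have $\bigl||g'|-|g|\bigr|\le c$, and $S_{r-c}(g')\subset kS_r(g)$ for $r\ge c$. Therefore $u(g')\ge u(g)-c$, and by symmetry $|u(g')-u(g)|\le c$. If $u(g)\le c$, then $\|q(g)\|+\|q(g')\|\le3c$ and we are done.

Suppose that $u(g)>c$. Then $\|\xi(g')-k\xi(g)\|\le1/u(g)$ by the definition of $u$. The ranges of summation for $q(g)$ and $q(g')$ have lower ends within $c$ and upper ends within $2c$ of each other, so at most $3c$ indices lie in only one of them. Each such index contributes at most $1$ to $\|q(g')-kq(g)\|$. There are at most $u(g)$ common indices $j$. They satisfy $j>|g|\ge u(g)>|k|$, so \eqref{reiter} gives
\begin{equation*}
\|T_j\xi(g')-kT_j\xi(g)\|\le\|\xi(g')-k\xi(g)\|+\frac1j\le\frac2{u(g)}.
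\end{equation*}
The total is at most $3c+2$.
\end{proof}

From here on $G$ is as in Theorem~\ref{main}, and $N=\bigoplus_{i\in I}A_i$ is the kernel of $\eps$. We assume $I\neq\emptyset$, since otherwise $G\cong B$. We let $G$ act on $I$ through $\eps$.

\begin{lemma}\label{weights}
There is a map $\nu:N\to\Prob(I)$ such that
\begin{equation}\label{kernel}
\lim_{x\to\infty}\|\nu(kxk^{-1}y)-k\nu(x)\|=0\qquad\text{for all }k\in G,\ y\in N.
\end{equation}
\end{lemma}

\begin{proof}
Regard the coordinates $x_i\in A_i$ of $x\in N$ as elements of $G$, and put
\begin{equation*}
Z(x)=\sum_{i\in I}|x_i|\,\delta_i,\qquad \supp x=\{i\in I:x_i\ne e\}.
\end{equation*}
The coordinate of $kxk^{-1}y$ at $ki$ is $kx_ik^{-1}y_{ki}$. Its length differs from $|x_i|$ by at most $2|k|+|y_{ki}|$, and by exactly $|y_{ki}|$ if $x_i=e$. Summing over $i$ gives
\begin{equation}\label{triangle}
\|Z(kxk^{-1}y)-kZ(x)\|\le2|k|\cdot\#\supp x+\|Z(y)\|.
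\end{equation}

We claim that $\#\supp x/\|Z(x)\|\to0$ as $x\to\infty$. Fix $R>0$ and let $m$ be the number of elements of $G$ of length less than $R$. Suppose that $\|Z(x)\|\le R\cdot\#\supp x$, that is,
\begin{equation*}
\sum_{i\in\supp x}(|x_i|-R)\le0.
\end{equation*}
The nontrivial coordinates of $x$ are distinct elements of $G$, so at most $m$ terms are negative, and each of these is at least $-R$. Hence no term exceeds $mR$. Thus the nontrivial coordinates of $x$ form a subset of the finite ball of radius $(m+1)R$. This subset determines $x$, so there are only finitely many such $x$. The claim follows.

Set $\nu(x)=Z(x)/\|Z(x)\|$ for $x\ne e$, and choose $\nu(e)$ arbitrarily. When $x\ne e$ and $kxk^{-1}y\ne e$, inequalities \eqref{normalize} and \eqref{triangle} bound the norm in \eqref{kernel} by $2\bigl(2|k|+\|Z(y)\|\bigr)\,\#\supp x/\|Z(x)\|$. This tends to $0$ by the claim.
\end{proof}

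\begin{proof}[Proof of Theorem~\ref{main}]
The group $N$ is amenable and $B$ is exact, so $G$ is exact. Through $\eps$, the group $G$ acts on $I$, and also on $B$ by left translation. In both actions each stabilizer is the preimage of an amenable subgroup of $B$, and is therefore amenable.

Choose a set-theoretic section $s:B\to G$ of $\eps$, a map $\nu$ as in Lemma~\ref{weights}, and a map $\beta:B\to\Prob(B)$ satisfying \eqref{biexact} for $B$. Define $\xi_1:G\to\Prob(I)$ and $\xi_2:G\to\Prob(B)$ by
\begin{equation*}
\xi_1(xs(b))=\nu(x),\qquad \xi_2(xs(b))=\beta(b)\qquad(x\in N,\ b\in B).
\end{equation*}
Given $k,h\in G$ and $b\in B$, write $ks(b)h=ys(b')$ with $y\in N$ and $b'\in B$. Then $k\,xs(b)\,h=(kxk^{-1}y)\,s(b')$, and $y$ does not depend on $x$. So by \eqref{kernel}, $\xi_1$ is asymptotically equivariant along every sequence $g_n\to\infty$ with $\eps(g_n)$ constant. By the choice of $\beta$, the map $\xi_2$ is asymptotically equivariant along every sequence with $\eps(g_n)\to\infty$.

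Let $q_1,q_2$ be the maps that Lemma~\ref{array} associates with $\xi_1,\xi_2$, and put $q=q_1+q_2$. Every sequence $g_n\to\infty$ has a subsequence of one of the two kinds above. Hence, by (b) and positivity, $\|q(g)\|=\|q_1(g)\|+\|q_2(g)\|\to\infty$ as $g\to\infty$. Set $\mu(g)=q(g)/\|q(g)\|$, choosing $\mu(g)$ arbitrarily at the finitely many $g$ with $q(g)=0$. For fixed $k,h\in G$ and all but finitely many $g$, (a) and \eqref{normalize} give
\begin{equation*}
\|\mu(kgh)-k\mu(g)\|\le\frac{12(|k|+|h|)+8}{\|q(g)\|}.
\end{equation*}
The right-hand side tends to $0$ as $g\to\infty$, which proves \eqref{biexact}.
\end{proof}

\subsection{An interpretation for general extensions}

The wreath-like structure was used only to produce $\nu$. The rest of the argument shows that the criterion of Ozawa for semidirect products \cite[Section 3]{Oza09} (see also \cite[Corollary 4.6]{De19}) has a version that needs no splitting.

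\begin{prop}
Let $N$ be an amenable normal subgroup of a countable group $G$, and suppose that $G/N$ is bi-exact. Then $G$ is bi-exact if and only if there are a countable $G$-set $X$ with amenable stabilizers and a map $\nu:N\to\Prob(X)$ satisfying \eqref{kernel}.
\end{prop}

\begin{proof}
Given $X$ and $\nu$, repeat the proof of Theorem~\ref{main} with $B=G/N$ and with $X$ in place of $I$. Conversely, if $\mu$ satisfies \eqref{biexact}, take $X=G$ and $\nu=\mu|_N$, and put $h=k^{-1}y$.
\end{proof}

\end{document}
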